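\documentclass[12pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{define}{Definition}[subsection]
\newtheorem{construction}[define]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[define]{Remark}
\theoremstyle{plain}
\newtheorem{theo}[define]{Theorem}
\newtheorem{lemma}[define]{Lemma}
\newtheorem{prop}[define]{Proposition}

\newcommand{\A}{\mathscr A}
\newcommand{\C}{\mathscr C}
\newcommand{\D}{\mathscr D}
\newcommand{\E}{\mathscr E}
\newcommand{\K}{\mathscr K}
\newcommand{\LL}{\mathscr L}
\newcommand{\B}{\mathbb B}
\newcommand{\bfm}{\mathbf m}
\newcommand{\bfs}{\mathbf s}
\newcommand{\cat}{\mathbf{Cat}}
\newcommand{\set}{\mathbf{Set}}
\newcommand{\iset}{\mathbf{ISet}}
\newcommand{\dfib}{\mathbf{DFib}}
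\newcommand{\elt}{\mathbf{Elt}}
\newcommand{\vdbl}{\mathbf{vDbl}}
\newcommand{\dblfib}{\mathbb D\mathbf{Fib}}
\newcommand{\dbllax}{\mathbb L\mathbf{ax}}
\newcommand{\spn}{\mathbb S\mathbf{pan}}
\newcommand{\prof}{\mathbb P\mathbf{rof}}
\newcommand{\dblmod}{\mathbb M\mathbf{od}}
\newcommand{\cod}{\mathrm{cod}}
\newcommand{\src}{\mathrm{src}}
\newcommand{\tgt}{\mathrm{tgt}}
\newcommand{\pto}{\mathrel{\relbar\joinrel\mapstochar\joinrel\rightarrow}}

\begin{document}

\title{A Short Proof of the Representation Theorem\\ for Discrete Double Fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lambert proved that the span-valued lax functors on a strict double category, with their modules and multimodulations, form a virtual double category equivalent to that of discrete double fibrations. This paper gives a short, self-contained proof. Up to isomorphism, the two sides result from applying one construction to two ordinary categories, those of presheaves and of discrete fibrations over varying bases. The classical equivalence between these two categories then gives the theorem.
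\end{abstract}

\tableofcontents

\section{Introduction}

A presheaf on a small category $\C$ has a category of elements, which is a discrete fibration over $\C$, and the presheaf can be recovered from the fibers. This is the classical representation theorem
\[ [\C^{op},\set]\simeq\dfib(\C). \]

For a double category $\B$, Par\'e \cite{Pare} takes the presheaves to be the lax functors $\B^{op}\to\spn$. He organizes them into a virtual double category and gives each a double category of elements. Lambert \cite{Lambert} introduces discrete double fibrations and proves that, for strict $\B$, taking elements is an equivalence of virtual double categories
\[ \dbllax(\B^{op},\spn)\simeq\dblfib(\B). \]
His proof builds the elements functor and a pseudo-inverse on objects, arrows, proarrows and multicells in turn, and then builds and checks two natural isomorphisms.

The underlying equivalence of 1-categories was reproved, for pseudo bases, by Cruttwell, Lambert, Pronk and Szyld \cite[Lemma 3.44, Theorem 3.45]{CLPS}. Fr\"ohlich and Moser \cite{FM} give a 2-categorical version, and Capucci and Myers \cite{CM} explain it by means of classifiers. The simplest earlier proof known to us that includes modules and multimodulations is Arkor's \cite[\S 10]{Arkor}. He shows that pseudo double categories are exponentiable as virtual double categories, identifies $\dbllax(\mathbb A,\mathbb D)$ with the monoids and modules in the exponential $\mathbb D^{\mathbb A}$, and uses this to derive the theorem from the classical one. His result also covers pseudo bases and two-sided fibrations.

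\subsection{Overview and Motivation}

By definition, $\dblfib(\B)$ is the part lying over $\B$ of the virtual double category $\prof(\dfib)$ of categories and profunctors internal to $\dfib$. The same construction can be applied to the category $\iset$ of indexed sets, that is, of presheaves over varying bases. The whole proof is the line
\begin{equation}\label{eq:plan}
\dbllax(\B^{op},\spn)\;\cong\;\prof(\iset)_\B\;\simeq\;\prof(\dfib)_\B\;=\;\dblfib(\B).
\end{equation}
The isomorphism holds because Par\'e's axioms are the components of the axioms for internal categories and profunctors. The equivalence holds because $\iset\simeq\dfib$ over $\cat$.

The passage through indexed sets is taken from \cite{CLPS}, where it is used for objects and arrows. The same pattern appears for monoidal fibrations in \cite{MV}. The resemblance between Par\'e's axioms and those for monoids and modules is noted in \cite[\S 3.3]{Lambert} and is made precise in \cite[\S 6]{Arkor}. What is added here is that indexed sets account for the entire virtual double structure.

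This removes the exponential from the argument: it does not have to be constructed, described, or compared with fibrations. Like Arkor, we must read through Par\'e's axioms once. After that, the only equivalence built by hand is between two ordinary categories, and it does not involve $\B$. The pseudo-inverse and the two natural isomorphisms of \cite{Lambert} are induced by it.

\subsection{Organization and Results}

Section 2 recalls the definitions of the two sides. Section 3 proves the isomorphism in \eqref{eq:plan}, as Proposition \ref{prop:iso}. Section 4 proves the equivalence in \eqref{eq:plan} and concludes with Lambert's theorem, as Theorem \ref{theo:main}. Only definitions are taken from the literature.

\subsection{Conventions and Notation}

Throughout, $\cat$ is the 1-category of small categories and $\B$ is a category object in $\cat$, that is, a strict double category. It has a category $\B_0$ of objects and arrows, a category $\B_1$ of proarrows and cells, source and target functors $\src,\tgt$, and a unit $u$. The opposite $\B^{op}$ reverses arrows and cells. The external composite $n\otimes m$ of $m\colon A\pto B$ and $n\colon B\pto C$ is written $mn$.

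For $k\geq1$, let $\B_k=\B_1\times_{\B_0}\cdots\times_{\B_0}\B_1$ be the category of paths $\bfm=(m_1,\dots,m_k)$. A path of length $0$ is an object of $\B_0$. External composition gives functors
\[ [-]\colon\B_k\longrightarrow\B_1\qquad(k\geq0), \]
equal to $u$ for $k=0$ and to the identity for $k=1$. Strictness says that
\begin{equation}\label{eq:strict}
\big[[\bfm^1],\dots,[\bfm^r]\big]=[\bfm^1\cdots\bfm^r]
\end{equation}
for paths of proarrows and of cells, where the right side uses concatenation.

Virtual double categories and their functors are as in \cite{CS}. A transformation of such functors assigns an arrow to each object and a unary multicell to each proarrow, naturally with respect to arrows and multicells. ``Equivalence'' refers to the resulting 2-category $\vdbl$. Section numbers for \cite{Lambert} are those of its January 2021 arXiv version.

\section{The Two Virtual Double Categories}

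Both sides of the theorem are recalled here in the notation of elements, with their axioms listed in the same order.

\subsection{Monoids, Modules and Discrete Double Fibrations}

Let $\K$ be a category with pullbacks. For a generalized element $s$ of the vertex of a span, write $s\colon x\rightsquigarrow y$ if the legs send $s$ to $x$ and $y$. A path of spans
\[ X_0\leftarrow S_1\to X_1\leftarrow\cdots\leftarrow S_k\to X_k \]
has a limit $S_1*\cdots*S_k$, whose elements are the tuples $\bfs=(s_1,\dots,s_k)$ with $s_i\colon x_{i-1}\rightsquigarrow x_i$. For $k=0$ the limit is $X_0$. Different choices of limit are identified along the canonical isomorphisms.

An \textbf{operation} $(S_1,\dots,S_k)\to T$ into a span $Y\leftarrow T\to Y'$, with \textbf{sides} $f\colon X_0\to Y$ and $g\colon X_k\to Y'$, is a morphism $\omega\colon S_1*\cdots*S_k\to T$ such that $\omega\bfs\colon fx_0\rightsquigarrow gx_k$. Sides that are not mentioned are identities. Operations are the multicells of $\spn(\K)$, and they compose by substitution. As usual, substitution into a nullary operation means precomposition with a morphism.

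\begin{define}[\S 5.3 of \cite{Leinster}, \S 2 of \cite{CS}]\label{def:prof}
The virtual double category $\prof(\K)=\dblmod(\spn(\K))$ is given as follows. Each law is imposed on all generalized elements for which it makes sense, and in the unit and nullary laws the variable $a$ or $s$ has ends $x$ and $y$.
\begin{enumerate}
\item An object is an \textbf{internal category} $E$: a span $E_0\leftarrow E_1\to E_0$ with operations $e\colon()\to E_1$ and $(E_1,E_1)\to E_1$, the latter written as juxtaposition, such that
\begin{equation}\tag{I1}
(ab)c=a(bc),\qquad e_xa=a=ae_y.
\end{equation}
\item An arrow $\tau\colon E\to G$ is an \textbf{internal functor}: a morphism $\tau_0\colon E_0\to G_0$ and an operation $\tau\colon(E_1)\to G_1$ with both sides $\tau_0$, such that
\begin{equation}\tag{I2}
\tau(ab)=(\tau a)(\tau b),\qquad \tau e_x=e_{\tau_0x}.
\end{equation}
\item A proarrow $M\colon E\pto G$ is an \textbf{internal profunctor}: a span $E_0\leftarrow M\to G_0$ with actions $(E_1,M)\to M$ and $(M,G_1)\to M$, such that
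\begin{equation}\tag{I3}
(ab)s=a(bs),\qquad (as)b=a(sb),\qquad (sa)b=s(ab),\qquad e_xs=s=se_y.
\end{equation}
\item A \textbf{multicell} $(M_1,\dots,M_k)\Rightarrow N$ with source $\tau$ and target $\sigma$ is an operation $\mu\colon(M_1,\dots,M_k)\to N$ with sides $\tau_0$ and $\sigma_0$, such that
\begin{equation}\tag{I4}
\begin{aligned}
\mu(as_1,s_2,\dots,s_k)&=(\tau a)(\mu\bfs) &&(k\geq1),\\
\mu(\dots,s_ia,s_{i+1},\dots)&=\mu(\dots,s_i,as_{i+1},\dots) &&(1\leq i<k),\\
\mu(s_1,\dots,s_{k-1},s_ka)&=(\mu\bfs)(\sigma a) &&(k\geq1),\\
(\tau a)(\mu y)&=(\mu x)(\sigma a) &&(k=0).
\end{aligned}
\end{equation}
\end{enumerate}
Identities and composites are those of the underlying morphisms and operations.
\end{define}

\begin{remark}
The second law of (I3) and the last law of (I4) belong to the standard definition, although they are not displayed in \cite[\S 3.3]{Lambert}. The last law is what preserves equivariance when a nullary multicell is substituted into another multicell. Its counterpart is included in (L4) below.
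\end{remark}

\begin{define}\label{def:fiber}
Let $p\colon\K\to\cat$ preserve pullbacks. A span in $\K$ \textbf{lies over} $\B$ if $p$ sends it to
\[ \B_0\xleftarrow{\src}\B_1\xrightarrow{\tgt}\B_0. \]
A $k$-ary operation between such spans lies over $\B$ if $p$ sends it to $[-]\colon\B_k\to\B_1$ and sends its sides to the identity of $\B_0$. By \eqref{eq:strict}, such operations are closed under substitution. The \textbf{fiber} $\prof(\K)_\B$ consists of those objects, arrows, proarrows and multicells of $\prof(\K)$ whose spans and operations all lie over $\B$.
\end{define}

A functor $P\colon\E\to\C$ is a \textbf{discrete fibration} if every arrow $f\colon c\to Py$ has a unique lift $f^*y\to y$. Let $\dfib$ be the category of discrete fibrations between small categories and commutative squares. It is closed under pullbacks in the arrow category of $\cat$, since a lift in a pullback is a pair of lifts. In particular $\cod\colon\dfib\to\cat$ preserves pullbacks.

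\begin{define}[\S 3.4 of \cite{Lambert}]\label{def:dblfib}
The virtual double category of \textbf{discrete double fibrations} over $\B$ is $\dblfib(\B)=\prof(\dfib)_\B$, the fiber being taken with respect to $\cod$. This is the pullback of $\prof(\dfib)\to\prof(\cat)$ along the point $\B$.
\end{define}

\subsection{Lax Functors, Modules and Multimodulations}

Par\'e's definitions use two kinds of data repeatedly, so we name them first.

\begin{define}\label{def:families}
Let $X$ and $Y$ be presheaves on $\B_0$. A \textbf{family of spans} $S$ from $X$ to $Y$ assigns a span of sets $XA\leftarrow Sm\to YB$ to each proarrow $m\colon A\pto B$. To each cell $\alpha\colon m\Rightarrow n$ with source $f$ and target $g$ it assigns, functorially in $\alpha$, a morphism of spans $S\alpha\colon Sn\to Sm$ with sides $Xf$ and $Yg$.

A \textbf{family of operations} $\omega\colon(S_1,\dots,S_k)\to T$ between families of spans has as its sides two natural transformations $\tau,\sigma$ of presheaves on $\B_0$. To each path $\bfm\in\B_k$ from $A$ to $B$ it assigns an operation of spans of sets
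\[ \omega_\bfm\colon(S_1m_1,\dots,S_km_k)\longrightarrow T[\bfm] \]
with sides $\tau_A$ and $\sigma_B$, and these functions are natural in $\bfm\in\B_k$. Families of operations compose by the formula
\begin{equation}\label{eq:sub}
\big(\nu(\omega^1,\dots,\omega^r)\big)_{\bfm^1\cdots\bfm^r}
=\nu_{[\bfm^1],\dots,[\bfm^r]}\big(\omega^1_{\bfm^1},\dots,\omega^r_{\bfm^r}\big).
\end{equation}
For $r=0$ this is to be read as componentwise precomposition with a natural transformation.
\end{define}

\begin{define}[\cite{Pare,Pare2}; \S\S 2.1 and 3.2 of \cite{Lambert}]\label{def:lax}
The virtual double category $\dbllax(\B^{op},\spn)$ is given as follows. Each axiom is imposed on all elements for which it makes sense.
\begin{enumerate}
\item An object is a \textbf{lax functor} $F$: a presheaf $F_0$ on $\B_0$, a family of spans $F_1$ from $F_0$ to itself, and families of laxity cells $\phi\colon()\to F_1$ and $\phi\colon(F_1,F_1)\to F_1$, such that
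\begin{equation}\tag{L1}
\begin{gathered}
\phi_{mn,p}(\phi_{m,n}(a,b),c)=\phi_{m,np}(a,\phi_{n,p}(b,c)),\\
\phi_{u_A,m}(\phi_Ax,a)=a=\phi_{m,u_B}(a,\phi_By).
\end{gathered}
\end{equation}
The laxity cells of a second lax functor $G$ are denoted by $\gamma$.
\item An arrow $\tau\colon F\to G$ is a \textbf{transformation}: a natural transformation $\tau_0\colon F_0\to G_0$, with components $\tau_A$, and a family $\tau\colon(F_1)\to G_1$ with both sides $\tau_0$, such that
\begin{equation}\tag{L2}
\tau_{mn}\phi_{m,n}(a,b)=\gamma_{m,n}(\tau_ma,\tau_nb),\qquad
\tau_{u_A}\phi_Ax=\gamma_A\tau_Ax.
\end{equation}
\item A proarrow $M\colon F\pto G$ is a \textbf{module}: a family of spans $M$ from $F_0$ to $G_0$ and families of actions $\lambda\colon(F_1,M)\to M$ and $\rho\colon(M,G_1)\to M$, such that
\begin{equation}\tag{L3}
\begin{aligned}
\lambda_{mn,p}(\phi_{m,n}(a,b),s)&=\lambda_{m,np}(a,\lambda_{n,p}(b,s)),\\
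\rho_{mn,p}(\lambda_{m,n}(a,s),b)&=\lambda_{m,np}(a,\rho_{n,p}(s,b)),\\
\rho_{mn,p}(\rho_{m,n}(s,a),b)&=\rho_{m,np}(s,\gamma_{n,p}(a,b)),\\
\lambda_{u_A,m}(\phi_Ax,s)&=s=\rho_{m,u_B}(s,\gamma_By).
\end{aligned}
\end{equation}
\item A multicell $(M_1,\dots,M_k)\Rightarrow N$ with source $\tau$ and target $\sigma$ is a \textbf{multimodulation}: a family $\mu\colon(M_1,\dots,M_k)\to N$ with sides $\tau_0$ and $\sigma_0$, such that, in the same ranges as in (I4),
\begin{equation}\tag{L4}
\begin{aligned}
\mu_{nm_1,m_2,\dots,m_k}(\lambda_{n,m_1}(a,s_1),s_2,\dots,s_k)&=\lambda_{n,[\bfm]}(\tau_na,\mu_\bfm\bfs),\\
\mu_{\dots,m_in,\dots}(\dots,\rho_{m_i,n}(s_i,a),\dots)&=\mu_{\dots,nm_{i+1},\dots}(\dots,\lambda_{n,m_{i+1}}(a,s_{i+1}),\dots),\\
\mu_{m_1,\dots,m_{k-1},m_kn}(s_1,\dots,s_{k-1},\rho_{m_k,n}(s_k,a))&=\rho_{[\bfm],n}(\mu_\bfm\bfs,\sigma_na),\\
\lambda_{m,u_B}(\tau_ma,\mu_By)&=\rho_{u_A,m}(\mu_Ax,\sigma_ma).
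\end{aligned}
\end{equation}
\end{enumerate}
Identities have identity components, arrows compose componentwise, and multicells compose by \eqref{eq:sub}.
\end{define}

\begin{remark}
The axioms in the references that assert functoriality on arrows and cells, or naturality with respect to them, are those built into Definition \ref{def:families}. The remaining axioms are equations between cells of $\spn$. Evaluated on elements, they are (L1)--(L4).
\end{remark}

\section{Lax Functors as Categories in Indexed Sets}

This section shows that Definition \ref{def:lax} is an instance of Definition \ref{def:fiber}.

\subsection{Indexed Sets}

\begin{construction}[Cf. \S 3 of \cite{CLPS}]\label{con:iset}
The category $\iset$ has as objects the pairs $(\C,X)$ of a small category and a presheaf on it. A morphism $(K,\xi)\colon(\C,X)\to(\D,Y)$ consists of a functor $K\colon\C\to\D$ and functions $\xi_c\colon Xc\to Y(Kc)$ natural in $c$. Composition is given by
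\[ (L,\zeta)(K,\xi)=\big(LK,(\zeta_{Kc}\,\xi_c)_c\big). \]
Let $\pi\colon\iset\to\cat$ be the first projection.
\end{construction}

\begin{lemma}\label{lemma:pullbacks}
The pullback in $\iset$ of $(K,\xi)\colon(\C,X)\to(\E,Z)$ and $(L,\zeta)\colon(\D,Y)\to(\E,Z)$ is the category $\C\times_\E\D$ with the presheaf
\[ (c,d)\mapsto Xc\times_{Z(Kc)}Yd. \]
Morphisms into it are paired componentwise, and $\pi$ preserves pullbacks.
\end{lemma}
\begin{proof}
A cone with vertex $(\A,W)$ is a functor $\langle C,D\rangle\colon\A\to\C\times_\E\D$ together with functions $Wa\to X(Ca)$ and $Wa\to Y(Da)$ that are natural in $a$ and agree in $Z(KCa)$. This is exactly a morphism into the stated object.
\end{proof}

\subsection{An Isomorphism of Virtual Double Categories}

\begin{lemma}\label{lemma:dictionary}
The spans and operations of $\iset$ lying over $\B$ are exactly the families of spans and families of operations of Definition \ref{def:families}. Under this identification, substitution is given by \eqref{eq:sub}.
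\end{lemma}
\begin{proof}
A span $(\B_0,X)\leftarrow(\B_1,S)\to(\B_0,Y)$ over $\B$ is a presheaf $S$ on $\B_1$ with functions $X(\src\,m)\leftarrow Sm\to Y(\tgt\,m)$ natural in $m$. Naturality at a cell $\alpha$ says that $S\alpha$ is a morphism of spans with the required sides.

By Lemma \ref{lemma:pullbacks}, the limit of a path of $k$ such spans is $\B_k$ with the presheaf
\[ \bfm\mapsto S_1m_1*\cdots*S_km_k. \]
A morphism from this limit to $(\B_1,T)$ over $[-]$ is therefore a family of functions
\[ \omega_\bfm\colon S_1m_1*\cdots*S_km_k\to T[\bfm] \]
natural in $\bfm$. Morphisms over the identity of $\B_0$ are natural transformations. The condition that $\omega$ have sides $\tau$ and $\sigma$ holds automatically on bases, because $[\bfm]$ has the same ends $A,B$ as $\bfm$. On components it says that $\omega_\bfm$ has sides $\tau_A$ and $\sigma_B$.

Finally, substitution is pairing into a limit followed by composition. Both are computed componentwise, which gives \eqref{eq:sub}.
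\end{proof}

\begin{prop}\label{prop:iso}
There is an isomorphism of virtual double categories
\[ \dbllax(\B^{op},\spn)\cong\prof(\iset)_\B. \]
\end{prop}
\begin{proof}
By Lemma \ref{lemma:dictionary}, the data in each item of Definition \ref{def:prof}, taken in $\iset$ over $\B$, are the data in the same item of Definition \ref{def:lax}. The operation $e$ is the family $(\phi_A)$, the composition of an internal category is $(\phi_{m,n})$, the two actions are $(\lambda_{m,n})$ and $(\rho_{m,n})$, and $\tau$ and $\mu$ are $(\tau_m)$ and $(\mu_\bfm)$.

Each law in (I1)--(I4) equates two operations obtained from these and from identities by substitution. Both operations lie over $\B$, so the law holds if and only if their components agree at every path. By \eqref{eq:sub}, a component is computed by giving each operation symbol, as a subscript, the path over which its arguments lie. For instance, if $a$ lies over $n$ and $\bfs$ over $\bfm$, then $(\tau a)(\mu\bfs)$ becomes $\lambda_{n,[\bfm]}(\tau_na,\mu_\bfm\bfs)$. This turns (I1)--(I4) into (L1)--(L4), equation by equation.

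Thus objects, arrows, proarrows and multicells correspond bijectively, with matching boundaries. Identities have identity components on both sides, and composites agree by the last assertion of Lemma \ref{lemma:dictionary}.
\end{proof}

\section{The Full Representation Theorem}

It remains to replace $\iset$ by $\dfib$. Given $p\colon\K\to\cat$ and $q\colon\LL\to\cat$, call $U\colon\K\to\LL$ an \textbf{equivalence over} $\cat$ if $qU=p$ and there is a functor $V$ with $pV=q$, together with natural isomorphisms $1\cong VU$ and $UV\cong1$ whose components lie over identities.

\subsection{The Classical Elements Construction}

\begin{construction}[Elements]\label{con:elements}
For $(\C,X)$ in $\iset$, the category $\elt(X)$ has objects $(c,x)$ with $x\in Xc$. It has an arrow
\[ (f,y)\colon(c,Xf(y))\to(d,y) \]
for each $f\colon c\to d$ and $y\in Xd$, and arrows compose as in $\C$. Its projection to $\C$ is a discrete fibration. By naturality of $\xi$, a morphism $(K,\xi)$ induces a functor over $K$, given by $(c,x)\mapsto(Kc,\xi_cx)$ and $(f,y)\mapsto(Kf,\xi_dy)$. This defines a functor $\elt\colon\iset\to\dfib$ with $\cod\circ\elt=\pi$.
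\end{construction}

The next lemma is the classical theorem, with the base allowed to vary.

\begin{lemma}\label{lemma:classical}
The functor $\elt$ is an equivalence over $\cat$.
\end{lemma}
\begin{proof}
For a discrete fibration $P\colon\E\to\C$, let $\Phi P$ be $\C$ with the presheaf sending $c$ to the set of objects over $c$ and sending $f$ to $f^*$. This is a presheaf because identities and composites of lifts are lifts. A commutative square $(H,K)$ carries the lift of $f$ at $y$ to the lift of $Kf$ at $Hy$, so the restrictions of $H$ to the fibers are natural. Hence $\Phi\colon\dfib\to\iset$ is a functor with $\pi\Phi=\cod$.

The bijections $x\mapsto(c,x)$ form a natural isomorphism $1\cong\Phi\,\elt$. In the other direction, send $(c,y)$ to $y$, and send $(f,y)$ to the lift of $f$ at $y$. This is a functor $\elt\,\Phi P\to\E$ over $\C$, bijective on objects and on arrows. It is natural in $P$ because squares carry lifts to lifts. Both isomorphisms lie over identities.
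\end{proof}

\subsection{The Equivalence of Virtual Double Categories}

The following is an instance of the familiar 2-functoriality of $\prof(-)$; cf.\ \cite[\S 3]{CS}. We include its proof.

\begin{lemma}\label{lemma:transport}
Let $\K$ and $\LL$ have pullbacks, preserved by $p\colon\K\to\cat$ and $q\colon\LL\to\cat$. An equivalence $U\colon\K\to\LL$ over $\cat$ induces an equivalence $\prof(\K)_\B\simeq\prof(\LL)_\B$.
\end{lemma}
\begin{proof}
A pullback-preserving functor $U$ takes spans to spans and operations to operations, and it preserves identities and substitution. It therefore preserves the laws (I1)--(I4) and induces a functor $\prof(U)$. The assignment $U\mapsto\prof(U)$ respects identities and composites.

Let $\theta\colon U\Rightarrow U'$ be a natural transformation of such functors. For a span $S$, naturality at the legs makes $\theta_S$ a unary operation whose sides are the components of $\theta$ at the feet. For an operation $\omega\colon(S_1,\dots,S_k)\to T$, naturality at the limit projections and at $\omega$ gives
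\begin{equation}\label{eq:theta}
\theta_T\circ U\omega=U'\omega\circ(\theta_{S_1}*\cdots*\theta_{S_k}),
\end{equation}
where the last factor is $\theta_{X_0}$ if $k=0$. For the unit and composition of an internal category $E$, this equation says that $(\theta_{E_0},\theta_{E_1})$ is an internal functor. For the actions on a profunctor $M$, it says that $\theta_M$ is a multicell. For internal functors and for multicells, it says, together with naturality of $\theta$ at the sides, that these components are natural. So $\theta$ induces a transformation $\prof(U)\to\prof(U')$, which is invertible when $\theta$ is.

Now take the functors $U,V$ and the two natural isomorphisms of an equivalence over $\cat$. Being equivalences, $U$ and $V$ preserve pullbacks. Since they commute with $p$ and $q$, the functors $\prof(U)$ and $\prof(V)$ restrict to the fibers over $\B$. Since the isomorphisms lie over identities, the components of the induced transformations and of their inverses belong to these fibers.
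\end{proof}

\begin{theo}[Lambert]\label{theo:main}
For every strict double category $\B$, the double category of elements construction is an equivalence of virtual double categories
\[ \dbllax(\B^{op},\spn)\simeq\dblfib(\B). \]
\end{theo}
\begin{proof}
Proposition \ref{prop:iso} and Lemmas \ref{lemma:classical} and \ref{lemma:transport} give the equivalence
\[ \dbllax(\B^{op},\spn)\cong\prof(\iset)_\B\xrightarrow{\ \prof(\elt)\ }\prof(\dfib)_\B=\dblfib(\B). \]
It replaces each presheaf by its category of elements. It replaces each family of operations $\omega$ by the functor
\[ \big((m_1,s_1),\dots,(m_k,s_k)\big)\mapsto\big([\bfm],\omega_\bfm(s_1,\dots,s_k)\big), \]
which acts on arrows by external composition of cells. Taking $\omega=\phi$ gives the external units and composition of Par\'e's double category of elements \cite[\S 3.7]{Pare}. Taking $\omega=\tau,\lambda,\rho,\mu$ gives Lambert's extension of it to transformations, modules and multimodulations \cite[\S\S 2.2 and 4.1]{Lambert}.
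\end{proof}

\begin{remark}
In \cite{Lambert}, functors of virtual double categories are required to preserve units. The unit on an internal category is that category acting on itself, with nullary multicell $e$. Every functor $\prof(U)$ preserves this strictly, so the equivalence and its pseudo-inverse meet the requirement. Restricting to objects and arrows recovers the equivalence of 1-categories in \cite[\S 2.4]{Lambert}.
\end{remark}

\section{Prospectus}

We end with two comments on the reach of the method.

\subsection{Other Coefficients}

Section 3 uses no property of $\set$ other than the existence of pullbacks. With elements read as generalized elements, it applies to lax functors $\B^{op}\to\spn(\mathscr S)$ for any category $\mathscr S$ with pullbacks. By Lemma \ref{lemma:transport}, any description of $\mathscr S$-valued presheaves that is an equivalence over $\cat$ then yields a representation theorem for virtual double categories. Split fibrations, for $\mathscr S=\cat$, are an example.

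\subsection{Pseudo Bases}

Strictness is used through \eqref{eq:strict}, which is already needed for Definition \ref{def:dblfib}. The proof above thus has the generality of Lambert's theorem. It does not cover the pseudo and two-sided extensions in \cite{Arkor}, for which the fiber would have to be replaced by a version that takes account of the coherence cells of $\B$.

\end{document}
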